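\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\nus}{\,\nu(\mathrm d\mathbf s)}
\newcommand{\zt}{\zeta_{\mathrm{tag}}}
\newcommand{\At}{A_{\mathrm{tag}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V_{r,t}}

\title{Extinction times of self-similar fragmentations:\\ tail expansion to all orders and Yaglom limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand to all orders the tail of the extinction time of a self-similar fragmentation, for every negative index $\alpha$ and every dislocation measure. The general estimate available so far, due to Haas, holds up to bounded factors and under a regularity hypothesis. We show that the tail is a constant multiple of the tail for the locally largest fragment, up to an exponentially smaller term of which we find an equivalent. It is also a constant multiple of the derivative of order $1/|\alpha|$ of the tail for a tagged fragment, with an error negligible compared with the square of the tail. Finally we prove Haas's conjecture that the rescaled process conditioned on survival converges in $\ell_1$ to a quasi-stationary distribution.
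\end{abstract}

\section{Introduction}

In a self-similar fragmentation with a negative index, in the sense of Bertoin \cite{B02,B06}, small fragments split faster than large ones, and only dust remains after a finite time $\zeta$. This time is also the height of the genealogical tree of the process \cite{HM}. The order of $\log\PP(\zeta>t)$ was found in \cite{H03}. Haas \cite{H21} then determined $\PP(\zeta>t)$ up to bounded factors, under a regularity hypothesis on the dislocation measure. She conjectured that her estimate is an asymptotic equivalent, up to a constant, and that the rescaled process has a Yaglom limit. Complete expansions are known for the Brownian tree \cite{K} and the stable trees \cite{DW}, where exact formulas are available.

We prove that a complete expansion exists for every dislocation measure, with coefficients given by universal polynomials. We also describe exponentially small corrections that such an expansion cannot detect. Both conjectures follow from our method, without the regularity hypothesis. The multiplicative constant is identified through a limit of moments; we do not obtain a closed form for it.

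The proof in \cite{H21} applies the first and second moment methods to tagged fragments. We follow instead the largest piece at each dislocation, and record the time left before $t$, measured on the time scale of that piece. This gives a Markov process with no negative jumps. Its first passage times yield exact identities between the survival probabilities at different times.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:back} contains the definitions and the earlier results, and Section \ref{sec:main} our statements. Section \ref{sec:saddle} is the analytic part: it expands the tail of the extinction time of a single line of descent. The main results are proved in Sections \ref{sec:spine}, \ref{sec:frac} and \ref{sec:yaglom}. Examples are given in Section \ref{sec:ex}.

\medskip
\noindent\textbf{Notation.} At infinity, $f\sim g$ means $f/g\to1$, $f\propto g$ means that $f/g$ has a limit in $(0,\infty)$, and $f\asymp g$ means that $f/g$ stays between two positive constants. The letters $c,c'$ denote positive constants that may change from line to line.

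\section{Background and earlier results}\label{sec:back}

\textbf{The process.} Let $\mathcal S^\downarrow$ be the set of non-increasing non-negative sequences $\mathbf s=(s_i)_{i\ge1}$ with sum at most $1$. A dislocation measure is a measure $\nu$ on $\mathcal S^\downarrow\setminus\{(1,0,\dots)\}$ such that
\[
0<\int(1-s_1)\nus<\infty .
\]
It may be infinite, and mass may be lost at dislocations. We fix such a $\nu$ and an index $\alpha<0$, and set
\[
a:=|\alpha|,\qquad \kappa:=1/|\alpha| .
\]
Let $F$ be the $(\alpha,\nu)$-fragmentation started from $(1,0,\dots)$, in which a mass $m$ splits into the masses $m\mathbf s$ at rate $m^{-a}\nu(\dd\mathbf s)$; see \cite{Be,B02,B06}. It is right-continuous and continuous in probability. As in \cite{H21} there is no erosion (with erosion the extinction time is bounded). Let $\zeta:=\inf\{t:F(t)=0\}$.

Let $\ell_1^\downarrow$ be the set of non-increasing summable non-negative sequences, with the $\ell_1$ norm $\|\cdot\|$. The process started from $\mathbf y\in\ell_1^\downarrow$ is
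\[
F^{\mathbf y}(t):=\big\{y_iF^{(i)}(y_i^{-a}t),\ i\ge1\big\}^\downarrow ,
\]
where the $F^{(i)}$ are independent copies of $F$ and the arrow denotes decreasing rearrangement.

\medskip
\noindent\textbf{Exponential functionals.} By a \emph{Laplace exponent} we mean a function
\begin{equation}\label{eq:bern}
f(z)=\int_{(0,\infty]}(1-e^{-zv})\,\pi(\dd v),\qquad \operatorname{Re}z>0,
\end{equation}
with $0<\int(1\wedge v)\pi(\dd v)<\infty$. It corresponds to a driftless subordinator $\xi$ that may jump to $+\infty$. The variable $I_f:=\int_0^\infty e^{-\xi_\sigma}\dd\sigma$ has finite positive moments, and $M_f(z):=\E[I_f^z]$ satisfies
\begin{equation}\label{eq:rec}
M_f(z)=\frac{z}{f(z)}M_f(z-1),\qquad \operatorname{Re}z\ge1;
\end{equation}
see \cite{BY,PS}. Since $x/f(x)$ increases to infinity, $I_f$ is unbounded.

\medskip
\noindent\textbf{The tagged fragment.} Let
\[
\phi(z):=\int\Big(1-\sum_{i\ge1}s_i^{z+1}\Big)\nus ,
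\]
and let $\psi$ be the inverse of $x\mapsto x/\phi(x)$. The fragment containing a uniformly chosen point disappears at a time $\zt$ distributed as $I_f$ with $f(z)=\phi(az)$, and $\PP(\zt>t)=\E\|F(t)\|$; see \cite{B02}.

\medskip
\noindent\textbf{The locally largest fragment.} This is the line of descent that follows the largest piece at each dislocation. We use the standard decomposition of $F$ along it, which comes from the Poisson construction \cite{Be,B02,B06}; see also \cite{H07}.

Consider a Poisson point process of atoms $(\sigma,\mathbf s(\sigma))$ with intensity $\dd\sigma\otimes\nu$. Each atom is marked with independent copies $F^{\sigma,i}$, $i\ge2$, of $F$, with extinction times $\zeta^{\sigma,i}$. Set
\[
\xi_\sigma:=-a\sum_{\sigma'\le\sigma}\log s_1(\sigma'),\qquad
I_\sigma:=\int_0^\sigma e^{-\xi_{\sigma'}}\dd\sigma',\qquad
x_{\sigma,i}:=e^{-\kappa\xi_{\sigma-}}s_i(\sigma).
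\]
The locally largest fragment has mass $e^{-\kappa\xi_\sigma}$ at time $I_\sigma$, and it disappears at time $\zeta_*:=I_\infty$. The other fragments of $F(t)$ are those of $x_{\sigma,i}F^{\sigma,i}(x_{\sigma,i}^{-a}(t-I_\sigma))$, for $I_\sigma\le t$, $i\ge2$ and $x_{\sigma,i}>0$. Hence
\begin{equation}\label{eq:zeta}
\zeta=\zeta_*\vee\sup_{\sigma,\,i\ge2}(I_\sigma+d_{\sigma,i}),\qquad d_{\sigma,i}:=x_{\sigma,i}^a\,\zeta^{\sigma,i}.
\end{equation}
If $\tau$ is a stopping time, then on $\{\tau<\infty\}$ the atoms after $\tau$ define a copy $(F^{[\tau]},\zeta^{[\tau]},\zeta_*^{[\tau]})$ of $(F,\zeta,\zeta_*)$ that is independent of the past.

The Laplace exponent of $\xi$ is $\Phi(z):=\int(1-s_1^{az})\nus$. Let $\delta(z):=\int\sum_{i\ge2}s_i^{az}\nus$ for $\operatorname{Re}z\ge\kappa$. Since $s_i\le1/2$ for $i\ge2$ and $\sum_{i\ge2}s_i\le1-s_1$,
\begin{equation}\label{eq:Phiphi}
\Phi(z+\kappa)-\phi(az)=\delta(z+\kappa)=O\big(2^{-a\operatorname{Re}z}\big),\qquad \operatorname{Re}z>0 .
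\end{equation}

\medskip
\noindent\textbf{Earlier estimates.} For $t\ge t_0:=1/\phi(a)$ and $p\ge0$, set
\[
h(t):=\frac{\psi(at)}{at},\qquad
R_p(t):=h(t)^{p-1}\,\psi'(at)^{1/2}\exp\Big(-\int_{t_0}^th(r)\,\dd r\Big).
\]
The function $h(t)=\phi(\psi(at))$ is positive and non-decreasing. Under the hypothesis
\begin{equation}\label{H}\tag{$\mathbf H$}
\limsup_{x\to\infty}\frac{x\phi'(x)}{\phi(x)}<1,
\end{equation}
Minchev and Savov \cite{MS} and Haas \cite{H21a} proved that $\PP(\zt>t)\propto R_0(t)$, and \cite{H21a} indicates how further terms could be computed. The Yaglom limit of the tagged fragment is given in \cite{HR}. Still under \eqref{H}, the main theorem of \cite{H21} states that
\begin{equation}\label{eq:haas}
\PP(\zeta>t)\asymp h(t)^{\kappa}\,\PP(\zt>t)\asymp R_\kappa(t).
\end{equation}
That paper conjectures that $\asymp$ can be replaced by $\propto$, and proves it when $\int(1-s_1)^{-1}\nus<\infty$.

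\section{Main results}\label{sec:main}

All our results hold for every $\alpha<0$ and every dislocation measure. We never assume \eqref{H}.

\subsection{The tail of $\zeta$}

Let $\Lambda(z):=\log z-\log\phi(az)$ and $n=n(t):=\psi(at)/a=t\,h(t)$, so that $\Lambda(n)=\log t$. The large parameter of the expansion is
\[
B=B(t):=n^2\Lambda'(n)=t\,\big(\phi(x)-x\phi'(x)\big)\big|_{x=\psi(at)} .
\]
Its coefficients depend on $t$ through
\[
\beta:=n\Lambda'(n)\in(0,1],\qquad \lambda_j:=\frac{n^{j-1}\Lambda^{(j)}(n)}{\Lambda'(n)},\quad j\ge1 .
\]
Lemma \ref{lem:bern} below shows that each $\lambda_j$ is bounded and that $ct\le B(t)\le n(t)$. Hypothesis \eqref{H} says exactly that $B\asymp n$.

\begin{theorem}\label{thm:main}
There is a constant $C\in(0,\infty)$ such that, for every $N\ge1$, as $t\to\infty$,
\[
\PP(\zeta>t)=C\Big(\frac{\psi(at)}{at}\Big)^{\frac1a-1}\psi'(at)^{\frac12}
\exp\Big(-\int_{t_0}^t\frac{\psi(ar)}{ar}\dd r\Big)
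\bigg(1+\sum_{k=1}^{N-1}\frac{P_k}{B^k}+O\big(B^{-N}\big)\bigg).
\]
Here $P_k$ is the universal polynomial in $\kappa,\beta,\lambda_2,\dots,\lambda_{2k+1}$ defined in \eqref{eq:Pk}. The first one is
\[
P_1=\frac{\lambda_3}{8}-\frac{5\lambda_2^2+\beta^2}{24}+\frac{\kappa-1}{2}(1+\lambda_2)-\frac{(\kappa-1)^2}{2}(1-\beta).
\]
\end{theorem}

To define the polynomials, write $x/(1-e^{-x})=\sum_{m\ge0}b_mx^m$. Let $\sum_{k\ge0}\eta_kz^{\kappa-1-k}$ be the asymptotic series of $\Gamma(z+\kappa)/\Gamma(z+1)$. The $\eta_k$ are polynomials in $\kappa$, with $\eta_0=1$ and $\eta_1=\kappa(\kappa-1)/2$. Let $\mathcal J$ be the set of pairs $(j,m)\ne(2,0)$ of non-negative integers with $j+m\ge2$. Define polynomials $Q_d(w)$ by the identity of formal series in $\varepsilon$
\[
\sum_{d\ge0}Q_d(w)\varepsilon^d=
\Big(\sum_{k\ge0}\eta_k\beta^k\varepsilon^{2k}(1+\varepsilon w)^{\kappa-1-k}\Big)
\exp\Big(\sum_{(j,m)\in\mathcal J}b_m\beta^m\lambda_{j+m-1}\frac{w^j}{j!}\varepsilon^{j+2m-2}\Big).
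\]
Then $Q_0=1$ and $Q_d$ has the parity of $d$. We set
\begin{equation}\label{eq:Pk}
P_k:=\frac1{\sqrt{2\pi}}\int_{\mathbb R}Q_{2k}(\ii y)\,e^{-y^2/2}\,\dd y .
\end{equation}

We derive Theorem \ref{thm:main} from a comparison of $\zeta$ with $\zeta_*$, whose law is determined by \eqref{eq:rec}. This comparison is more accurate than any power of $1/B$, and its remainder is identified exactly. Let
\[
\Theta(t):=\int\sum_{i\ge2}\frac{\E\big[(s_i^a\zeta_*-t)^+\big]}{1-s_i^a}\nus .
\]

\begin{theorem}\label{thm:comp}
The ratio $\PP(\zeta>t)/\PP(\zeta_*>t)$ is non-decreasing and converges to
\[
K:=\lim_{k\to\infty}\E[\zeta^k]/\E[\zeta_*^k]\in[1,\infty).
\]
For all $t>0$ we have $0\le K\PP(\zeta_*>t)-\PP(\zeta>t)\le K\Theta(t)$, and as $t\to\infty$,
\[
\PP(\zeta>t)=K\,\PP(\zeta_*>t)-(1+o(1))\,K\,\Theta(t).
\]
Moreover $\Theta(t)=O\big(\PP(\zeta_*>2^at)\big)$, and $\PP(\zeta_*>2^at)\le\PP(\zeta_*>t)^{2^a+o(1)}$.
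\end{theorem}

There is a second approximation, which involves only $\phi$ apart from its constant. For $x$ large enough, let
\[
v(t):=\frac1{2\pi\ii}\int_{\operatorname{Re}z=x}\E[\zt^z]\,\frac{\Gamma(z+\kappa)}{\Gamma(z+1)}\,t^{-z-\kappa}\,\dd z .
\]
When $\kappa$ is an integer, $v(t)=(-\dd/\dd t)^\kappa\,\PP(\zt>t)$. In general $v$ is the Weyl fractional derivative of order $\kappa$ of this tail.

\begin{theorem}\label{thm:frac}
There is a constant $C'\in(0,\infty)$ such that
\[
\PP(\zeta>t)=C'v(t)+O\big(\PP(\zeta>t)\,\PP(\zeta>2^at)\big),
\]
and $v(t)\sim h(t)^\kappa\,\PP(\zt>t)$.
\end{theorem}

Thus the factor $h^\kappa$ in \eqref{eq:haas} is the leading effect of a derivative of order $\kappa$. The equivalent of the tail can also be differentiated.

\begin{cor}\label{cor:dens}
The law of $\zeta$ has a density on $(0,\infty)$, a version of which is equivalent to $h(t)\,\PP(\zeta>t)$ as $t\to\infty$.
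\end{cor}

\subsection{The conditioned process and the moments of the largest fragment}

Parts (i) and (ii) below are the conjecture of \cite[Section 3.2]{H21}. Part (iii) turns the two-sided moment bounds of that section into equivalents.

\begin{theorem}\label{thm:yaglom}
There is a random element $\mathbf Z=(Z_i)_{i\ge1}$ of $\ell_1^\downarrow\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(i)] Given $\zeta>t$, the sequence $h(t)^\kappa F(t)$ converges in distribution in $\ell_1^\downarrow$ to $\mathbf Z$.
\item[(ii)] The law of $\mathbf Z$ is quasi-stationary: for $x>0$, the law of $F^{\mathbf Z}(x)$ is $e^{-x}\PP(\mathbf Z\in\cdot)+(1-e^{-x})\delta_0$.
\item[(iii)] For all $p>0$, $\E[Z_1^p]<\infty$ and $\E[F_1(t)^p]\sim\E[Z_1^p]\,h(t)^{-p\kappa}\,\PP(\zeta>t)$.
\item[(iv)] The total variation distance between the law of $F(t)/\|F(t)\|$ given $\zeta>t$ and the law of $\mathbf Z/\|\mathbf Z\|$ is at most $2K\Theta(t)/\PP(\zeta_*>t)=O(e^{-c\psi(at)})$.
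\end{enumerate}
\end{theorem}

\section{Expansions for the tagged and locally largest fragments}\label{sec:saddle}

Set
\[
\At(z):=\E[\zt^z],\qquad A_*(z):=\E[\zeta_*^{z+\kappa}]\,\frac{\Gamma(z+1)}{\Gamma(z+\kappa+1)} .
\]
For $A\in\{\At,A_*\}$, $p\ge0$ and $t>0$, let
\begin{equation}\label{eq:J}
J_{A,p}(t):=\frac1{2\pi\ii}\int_{\operatorname{Re}z=x}A(z)\frac{\Gamma(z+p)}{\Gamma(z+1)}\,t^{-z-p}\,\dd z .
\end{equation}

\begin{prop}\label{prop:saddle}
For $x$ large enough, the integral \eqref{eq:J} converges absolutely and does not depend on $x$. We have $J_{A,p}'=-J_{A,p+1}$ and
\[
J_{\At,0}(t)=\PP(\zt>t),\qquad J_{\At,\kappa}(t)=v(t),\qquad J_{A_*,\kappa}(t)=\PP(\zeta_*>t).
\]
There is a constant $C_A\in(0,\infty)$, independent of $p$, such that for all $N\ge1$
\[
J_{A,p}(t)=C_AR_p(t)\Big(1+\sum_{k=1}^{N-1}P_kB^{-k}+O(B^{-N})\Big),
\]
where $\kappa$ is replaced by $p$ in the polynomials $P_k$.
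\end{prop}

Applying the saddle point method to these Mellin transforms is the approach of Minchev and Savov \cite{MS}. Their estimates need \eqref{H}, so we prove the bounds that we use. For earlier Stirling formulas and product representations of solutions of \eqref{eq:rec}, see \cite{W,AJR,PS}.

\subsection{Bounds valid for every Laplace exponent}

Let $f$ be as in \eqref{eq:bern}. Since $\operatorname{Re}f(z)\ge f(\operatorname{Re}z)>0$, the function $\Lambda_f(z):=\log z-\log f(z)$ is analytic for $\operatorname{Re}z>0$. Let $D_f(x):=x^2\Lambda_f'(x)$.

\begin{lemma}\label{lem:bern}
Let $x>0$ and $\theta\in\mathbb R$.
\begin{enumerate}
\item[(i)] The function $f(x)-xf'(x)$ is positive and non-decreasing, $D_f$ increases to infinity, and $D_f(x)\le x$.
\item[(ii)] If $j\ge1$ and $|\theta|\le x$, then $|\Lambda_f^{(j)}(x+\ii\theta)|\le C_jD_f(x)x^{-j-1}$, where $C_j$ depends only on $j$.
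\item[(iii)] For an absolute constant $c>0$,
\[
|M_f(x+\ii\theta)|\le M_f(x)\Big(1+\frac{\theta^2}{(x+1)^2}\Big)^{-cD_f(x+1)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from the identities
\[
D_f(x)=\frac{x}{f(x)}\big(f(x)-xf'(x)\big),\qquad f(x)-xf'(x)=\int\big(1-(1+xv)e^{-xv}\big)\pi(\dd v).
\]

(ii) With $\bar\pi(v):=\pi((v,\infty])$ we have $f(z)/z=\int_0^\infty e^{-zv}\bar\pi(v)\dd v$. For $y>0$, let $X_y$ have density proportional to $e^{-yv}\bar\pi(v)$. Then $\Lambda_f'(y)=\E X_y$ and $\Lambda_f''(y)=-\operatorname{Var}X_y$, so $\Lambda_f'$ is decreasing. For $\operatorname{Re}z>0$,
\[
|\Lambda_f'(z)|=\Big|\frac z{f(z)}\int_0^\infty ve^{-zv}\bar\pi(v)\dd v\Big|\le\frac{|z|}{\operatorname{Re}z}\,\Lambda_f'(\operatorname{Re}z).
\]
On the disc with centre $x+\ii\theta$ and radius $x/2$, this is at most $4\Lambda_f'(x/2)\le16D_f(x)/x^2$. Cauchy's estimates give (ii).

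(iii) Iterating \eqref{eq:rec} and using $|M_f(z)|\le M_f(\operatorname{Re}z)$, we get
\begin{equation}\label{eq:prod}
\frac{|M_f(x+\ii\theta)|}{M_f(x)}\le\prod_{k\ge1}\big|\E e^{-\ii\theta X_{x+k}}\big| .
\end{equation}
The density of $X_y$ is non-increasing. By Khintchine's representation, $X_y$ is therefore uniform on $[0,V]$ for some random $V$. Hence
\[
\big|\E e^{-\ii\theta X_y}\big|\le\E\Big|\frac{\sin(\theta V/2)}{\theta V/2}\Big|
\le1-c\,\E\big[1\wedge\theta^2X_y^2\big]\le1-c(\theta^2\wedge y^2)\,\E\big[X_y^2;X_y\le1/y\big].
\]
Comparing $\bar\pi(v)$ with $\bar\pi(1/y)$ on each side of $1/y$ gives
\[
\E\big[X_y^2;X_y>1/y\big]\le\frac{\int_1^\infty v^2e^{-v}\dd v}{\int_0^1v^2e^{-v}\dd v}\;\E\big[X_y^2;X_y\le1/y\big].
\]
Thus $|\E e^{-\ii\theta X_y}|\le\exp(-c(\theta^2\wedge y^2)\E X_y^2)$.

The function $y\mapsto\E X_y^2$ dominates $-\Lambda_f''$. It is non-increasing, because its derivative is $-\operatorname{Cov}(X_y,X_y^2)$. Also $y\le2(x+k)$ on $[x+k,x+k+1]$. So, with $x':=x+1$, minus the logarithm of the product in \eqref{eq:prod} is at least an absolute constant times
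\begin{align*}
\int_{x'}^\infty(\theta^2\wedge y^2)\big(-\Lambda_f''(y)\big)\dd y
&=(\theta^2\wedge x'^2)\Lambda_f'(x')+\int_{x'}^{|\theta|\vee x'}\frac{2D_f(y)}{y}\dd y\\
&\ge D_f(x')\Big(1\wedge\frac{\theta^2}{x'^2}+\log^+\frac{\theta^2}{x'^2}\Big)
\ge D_f(x')\log\Big(1+\frac{\theta^2}{x'^2}\Big).\qedhere
\end{align*}
\end{proof}

\subsection{Estimates of the Mellin transforms}

Let $D(x):=x^2\Lambda'(x)$ and $S_N(z):=\int_1^z\Lambda+\sum_{m=1}^Nb_m\Lambda^{(m-1)}(z)$.

\begin{lemma}\label{lem:stirling}
Let $A\in\{\At,A_*\}$ and $z=x+\ii\theta$.
\begin{enumerate}
\item[(i)] For $x$ large and all $\theta$, $|A(z)|\le A(x)(1+\theta^2/x^2)^{-cD(x)}$.
\item[(ii)] There is $c_A\in(0,\infty)$ such that, for all $N\ge1$, $A(z)=c_Ae^{S_N(z)}(1+O(x^{-N}))$ as $x\to\infty$, uniformly in $|\theta|<x/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $1+w/4\ge(1+w)^{1/4}$ for $w\ge0$, the bound for $\At$ follows from Lemma \ref{lem:bern}(iii). For $A_*$ we need two more observations. First, the modulus of $\Gamma(z+1)/\Gamma(z+\kappa+1)$ is largest at $\theta=0$, by the Beta integral. Second, \eqref{eq:Phiphi}, Cauchy's estimate and $\phi'(\infty)=0$ give
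\[
\Phi(x+\kappa)-(x+\kappa)\Phi'(x+\kappa)=\phi(ax)-ax\phi'(ax)+o(1).
\]
Hence $D_\Phi(x+\kappa)\sim D(x)$, and we apply Lemma \ref{lem:bern}(iii) to $\Phi$.

(ii) By \eqref{eq:rec}, the ratio $A(z)/A(z-1)$ equals $z/\phi(az)$ or $z/\Phi(z+\kappa)$. In both cases it is $e^{\Lambda(z)}(1+O(2^{-ax}))$. Taylor's formula, the identity $(1-e^{-w})\sum_m b_mw^m=w$, and the bound $\Lambda^{(N+1)}=O(x^{-N-1})$ from Lemma \ref{lem:bern} give
\[
S_N(z)-S_N(z-1)=\Lambda(z)+O(x^{-N-1}).
\]
So $E(z):=A(z)e^{-S_N(z)}$ satisfies $E(z)=E(z-1)(1+O(x^{-N-1}))$. On a domain $\{x>x_0,\ |\theta|<x/2\}$, the functions $E(z+k)$ therefore converge locally uniformly as the integer $k$ tends to infinity. The limit $E_\infty$ is analytic, $1$-periodic and positive on the real axis, and $E(z)=E_\infty(z)(1+O(x^{-N}))$.

It remains to see that $E_\infty$ is constant. A moment function $M$ is log-convex, so for $y\in[0,1]$ and $x\ge1$,
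\[
\Big(\frac{M(x)}{M(x-1)}\Big)^y\le\frac{M(x+y)}{M(x)}\le\Big(\frac{M(x+1)}{M(x)}\Big)^y .
\]
As $\Lambda'(x)\to0$, this gives $A(k+y)/A(k)\sim e^{y\Lambda(k)}$ for both choices of $A$. Also $S_N(k+y)-S_N(k)=y\Lambda(k)+o(1)$. Thus $E_\infty$ is constant on the real axis, and hence everywhere. The constant does not depend on $N$, because $S_N(x)-S_1(x)\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:saddle}}

We have $\Gamma(z+p)/\Gamma(z+1)=O(|z|^{p-1})$ for $\operatorname{Re}z\ge1$, and $D(x)\to\infty$. By Lemma \ref{lem:stirling}(i), the integrand of \eqref{eq:J} decays faster than any prescribed power of $|\theta|$ on vertical strips far enough to the right. This justifies moving the line of integration and differentiating under the integral. It also shows that $J_{A,p}(t)$ decays faster than every power of $t$. The expressions for the two tails follow by Mellin inversion of $\int_0^\infty t^{z-1}\PP(I_f>t)\dd t=M_f(z)/z$. They hold for every $t>0$ by right-continuity.

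Now take $x=n(t)$ and $\varepsilon:=B^{-1/2}$, and write $z=n(1+\ii\varepsilon y)$. Note that $D(n)=\varepsilon^{-2}$ and $1/n=\beta\varepsilon^2\le\varepsilon^2$. Let
\[
\Omega:=c_A\,n^{p-1}t^{-p}\exp\Big(\int_1^n\Lambda-n\Lambda(n)+\frac12\Lambda(n)\Big).
\]

$\bullet$ \emph{The range $|y|>\varepsilon^{-1/4}$.} By Lemma \ref{lem:stirling}, for $t$ large the integrand is $O\big(\Omega(1+\varepsilon^2y^2)^{-c/\varepsilon^2}\big)$. For each fixed $k$ and all small $\varepsilon$, $(1+\varepsilon^2y^2)^{c/\varepsilon^2}\ge(1+cy^2/k)^k$. The integral in $y$ over this range is therefore $O(\Omega\varepsilon^{2N})$.

$\bullet$ \emph{The range $|y|\le\varepsilon^{-1/4}$.} Expand the term of index $m\in\{0,\dots,N\}$ of $S_N$ around $n$ to order $2N+1-2m$, where $m=0$ stands for the integral. Bounding the remainders by Lemma \ref{lem:bern}(ii), we obtain
\begin{align*}
S_N(z)-z\Lambda(n)={}&\int_1^n\Lambda-n\Lambda(n)+\frac12\Lambda(n)-\frac{y^2}2\\
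&+\sum_{\substack{(j,m)\in\mathcal J\\ j+2m-2<2N}}b_m\beta^m\lambda_{j+m-1}\frac{(\ii y)^j}{j!}\varepsilon^{j+2m-2}
+O\big(\varepsilon^{2N}(1+|y|)^{2N+2}\big).
\end{align*}
A term of the sum of degree $d\ge1$ in $\varepsilon$ is $O\big((\varepsilon(1+|y|)^3)^d\big)$, and $\varepsilon(1+|y|)^3\to0$ uniformly on this range. Moreover
\[
\frac{\Gamma(z+p)}{\Gamma(z+1)}=n^{p-1}\Big(\sum_{k<N}\eta_k\beta^k\varepsilon^{2k}(1+\ii\varepsilon y)^{p-1-k}+O(\varepsilon^{2N})\Big),
\]
with $p$ in place of $\kappa$ in $\eta_k$. By Lemma \ref{lem:stirling}(ii) and $\log t=\Lambda(n)$, the integrand equals
\[
\Omega\,e^{-y^2/2}\Big(\sum_{d<2N}Q_d(\ii y)\varepsilon^d+O\big(\varepsilon^{2N}(1+|y|)^{6N}\big)\Big).
\]

We integrate in $y$ and extend the Gaussian integrals to $\mathbb R$. The terms with odd $d$ vanish, so
\[
J_{A,p}(t)=\frac{n\varepsilon\,\Omega}{\sqrt{2\pi}}\Big(1+\sum_{k=1}^{N-1}P_kB^{-k}+O(B^{-N})\Big).
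\]
Since $n(t_0)=1$, integration by parts gives $\int_1^n\Lambda-n\Lambda(n)=-\log t_0-\int_{t_0}^th$. Since $t\Lambda'(n)\psi'(at)=1$, we have $\varepsilon t^{1/2}=\psi'(at)^{1/2}/h(t)$. Hence $n\varepsilon\Omega=c_AR_p(t)/t_0$, which proves the expansion with $C_A=c_A/(t_0\sqrt{2\pi})$. \qed

\subsection{Consequences for the locally largest fragment}

From now on we write
\[
G(t):=\PP(\zeta_*>t),\qquad u(t):=\PP(\zeta>t),\qquad U(t):=\E[(\zeta_*-t)^+] .
\]
By Proposition \ref{prop:saddle}, $G$ is smooth on $(0,\infty)$, and
\begin{equation}\label{eq:hazard}
-G'(t)/G(t)\sim R_{\kappa+1}(t)/R_\kappa(t)=h(t).
\end{equation}

\begin{lemma}\label{lem:G}
As $t\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] For $x\ge0$, $h(t+x/h(t))\sim h(t)$ and $G(t+x/h(t))\sim e^{-x}G(t)$.
\item[(ii)] For $p>0$, $\E[((\zeta_*-t)^+)^p]\sim\Gamma(p+1)h(t)^{-p}G(t)$. In particular $U=O(G)$.
\item[(iii)] For $t$ large, $G(qt)\le q^{-\kappa}G(t)$ for all $q\ge1$.
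\item[(iv)] For fixed $q>1$, $G(qt)\le G(t)e^{-(q-1+o(1))n(t)}\le G(t)^{q+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(1/h)'=1/n-1/B\to0$, which with \eqref{eq:hazard} gives (i). Since $h$ is non-decreasing, $G(t+x/h(t))\le e^{-x/2}G(t)$ for all $x\ge0$ when $t$ is large. Dominated convergence then gives (ii). Part (iii) holds because $-tG'(t)/G(t)\to\infty$. For (iv), use \eqref{eq:hazard} together with $\int_t^{qt}h\ge(q-1)n(t)$ and $\int_{t_0}^th\le n(t)$.
\end{proof}

\section{Proofs of Theorem \ref{thm:comp} and Theorem \ref{thm:main}}\label{sec:spine}

We first express the increments of $u/G$ through a positive linear functional. A moment inequality then shows that $u/G$ is bounded. Last, a comparison with an explicit function identifies the remainder.

\subsection{First passage of the rescaled remaining time}\label{sec:passage}

Fix $0<r<t$, and set
\[
Y_\sigma:=e^{\xi_\sigma}(t-I_\sigma),\qquad \tau:=\inf\{\sigma\ge0:Y_\sigma\le r\}.
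\]
Up to time $\tau$, the process $Y$ has drift $-1$ and is multiplied by $s_1^{-a}>1$ at each atom. It is sent to $+\infty$ if $s_1=0$, and all functions are taken to vanish at $+\infty$. On $\{\tau<\infty\}$ we therefore have $Y_\tau=r$, and $\tau$ is not an atom. On $\{\tau=\infty\}$ we have $\zeta_*\le t$, hence $\zeta_*<t$ a.s.\ by continuity of $G$, and so $Y_\sigma\to\infty$. In both cases $I_\tau<t$ a.s. Furthermore,
\begin{equation}\label{eq:over}
(\zeta_*-t)^+=\mathbf 1_{\{\tau<\infty\}}\,e^{-\xi_\tau}\big(\zeta_*^{[\tau]}-r\big)^+,
\qquad\text{so that}\qquad \PP(\tau<\infty)=\frac{G(t)}{G(r)} .
\end{equation}
This link between a generalized Ornstein--Uhlenbeck process and an exponential functional is classical in ruin theory \cite{Pau}; see also \cite{Pat}.

Define
\begin{gather*}
\cV[f]:=\frac1{G(t)}\,\E\int_0^\tau f(Y_\sigma)\,\dd\sigma,\\
\cL f(y):=-f'(y)+\int\big(f(ys_1^{-a})-f(y)\big)\nus,\qquad
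\cH f(y):=\int\sum_{i\ge2}f(ys_i^{-a})\nus .
\end{gather*}
The functional $\cV$ is positive, and it depends only on the restriction of $f$ to $(r,\infty)$.

\begin{lemma}\label{lem:dynkin}
Let $f$ be $C^1$ on $[r,\infty)$ and tend to $0$ at infinity. Assume that $yf'(y)$ is bounded and that $\cL f$ has constant sign on $(r,\infty)$. Then
\[
\cV[\cL f]=\frac{f(r)}{G(r)}-\frac{f(t)}{G(t)} .
\]
\end{lemma}

\begin{proof}
Uniformly in $y\ge r$ we have $|f(ys_1^{-a})-f(y)|\le c(1\wedge|\log s_1|)$, which is $\nu$-integrable. The change of variables and compensation formulas give
\[
\E f(Y_{\tau\wedge T})-f(t)=\E\int_0^{\tau\wedge T}\cL f(Y_\sigma)\,\dd\sigma .
\]
Let $T\to\infty$, using bounded convergence on the left and monotone convergence on the right, and apply \eqref{eq:over}.
\end{proof}

The corresponding identity for the whole fragmentation involves the function
\[
g(y):=\int\big(1-u(ys_1^{-a})\big)\Big(1-\prod_{i\ge2}\big(1-u(ys_i^{-a})\big)\Big)\nus ,
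\]
which satisfies $0\le g\le\cH u$.

We will use that $m_p:=\E[\zeta^p]$ is finite for all $p>0$. This is known \cite{H03}; here is a short argument. Let $T_k$ be the first time at which $F_1\le2^{-k}$. At that time fewer than $2^{k+1}$ fragments are heavier than $2^{-k-1}$. A descendant that keeps more than half of the mass of its ancestor is the locally largest one. Hence
\[
\|T_{k+1}-T_k\|_{L^p}\le2^{(k+1)/p-ka}\,\|\zeta_*\|_{L^p}.
\]
This is summable for $p>\kappa\vee1$, and $\zeta=\lim_kT_k$. The compensation formula now gives
\begin{equation}\label{eq:sumd}
\E\sum_{\sigma,\,i\ge2}d_{\sigma,i}^k=\frac{\delta(k)}{\Phi(k)}\,m_k<\infty,\qquad k>\kappa .
\end{equation}

\begin{lemma}\label{lem:last}
For $0<r<t$,
\[
\frac{u(t)}{G(t)}-\frac{u(r)}{G(r)}=\cV[g].
\]
\end{lemma}

\begin{proof}
Call an atom $\sigma\le\tau$ \emph{fertile} if $I_\sigma+d_{\sigma,i}>t$ for some $i\ge2$. Equivalently, $\zeta^{\sigma,i}>Y_{\sigma-}s_i(\sigma)^{-a}$ for some $i\ge2$. Each fertile atom contributes at least $(t-I_\tau)^k>0$ to the sum in \eqref{eq:sumd}. So there are a.s.\ finitely many fertile atoms.

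Let $\mathcal A:=\{\tau<\infty,\ \zeta^{[\tau]}>r\}$. By \eqref{eq:zeta}, $\zeta>t$ if and only if $\mathcal A$ occurs or some atom is fertile. Call a fertile atom $\sigma$ \emph{terminal} if $\zeta^{[\sigma]}\le Y_{\sigma-}s_1(\sigma)^{-a}$, that is, if the largest piece created at $\sigma$ has no descendant at time $t$. This holds if and only if $\sigma$ is the last fertile atom and $\mathcal A$ fails. Therefore
\[
\mathbf 1_{\{\zeta>t\}}=\mathbf 1_{\mathcal A}+\#\{\text{terminal atoms}\}.
\]
By \eqref{eq:over}, $\PP(\mathcal A)=u(r)G(t)/G(r)$. The event $\{\sigma\le\tau\}$ and the variable $Y_{\sigma-}$ depend only on the atoms before $\sigma$, while $\zeta^{[\sigma]}$ depends only on those after $\sigma$. By Mecke's formula, the mean number of terminal atoms is $\E\int_0^\tau g(Y_\sigma)\dd\sigma$.
\end{proof}

\subsection{The ratio $u/G$ is bounded}

By Lemma \ref{lem:last} and $\zeta\ge\zeta_*$, the ratio $u/G$ is non-decreasing, with a limit $K\in[1,\infty]$. The quotient $m_k/\E[\zeta_*^k]$ is the mean of $u/G$ under the probability measure $kt^{k-1}G(t)\dd t/\E[\zeta_*^k]$. This measure gives $[0,T]$ a mass at most $T^k/\E[\zeta_*^k]$, which tends to $0$. Hence $m_k/\E[\zeta_*^k]\to K$.

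To see that $K$ is finite, fix an integer $k>\kappa$. For an atom $\sigma$ and $\sigma'<\sigma$ we have $I_\sigma-I_{\sigma'}+d_{\sigma,i}\le e^{-\xi_{\sigma'}}\zeta^{[\sigma']}$. Thus
\[
(I_\sigma+d_{\sigma,i})^k-d_{\sigma,i}^k
=k\int_0^\sigma(I_\sigma-I_{\sigma'}+d_{\sigma,i})^{k-1}e^{-\xi_{\sigma'}}\dd\sigma'
\le k\int_0^\infty e^{-k\xi_{\sigma'}}\big(\zeta^{[\sigma']}\big)^{k-1}\dd\sigma' .
\]
In the same way, the right-hand side bounds $\zeta_*^k$. By \eqref{eq:zeta}, $\zeta^k$ is at most this right-hand side plus $\sum d_{\sigma,i}^k$. Taking expectations gives $\Phi(k)m_k\le km_{k-1}+\delta(k)m_k$. By \eqref{eq:rec}, this reads
\[
\Big(1-\frac{\delta(k)}{\Phi(k)}\Big)\frac{m_k}{\E[\zeta_*^k]}\le\frac{m_{k-1}}{\E[\zeta_*^{k-1}]} .
\]
Since $\delta(k)/\Phi(k)=O(2^{-ak})$ is summable, $K<\infty$.

\subsection{The remainder}

We claim that
\begin{equation}\label{eq:GU}
G(y)=\int\big(U(y)-s_1^aU(ys_1^{-a})\big)\nus,\qquad y>0 .
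\end{equation}
The integrand equals $\E[(\zeta_*-y)^+-(s_1^a\zeta_*-y)^+]$, which lies in $[0,(1-s_1^a)\E\zeta_*]$. So both sides are continuous and non-negative. Their Mellin transforms are $M_\Phi(z)/z$ and $\Phi(z+1)M_\Phi(z+1)/(z(z+1))$. These agree by \eqref{eq:rec}, which proves \eqref{eq:GU}. Since $U'=-G$, it follows that
\[
0\le\cL U(y)=\int(1-s_1^a)\,U(ys_1^{-a})\nus=o(G(y)).
\]
The last estimate uses $U=O(G)$, Lemma \ref{lem:G}(iv) and dominated convergence.

For $s\in(0,1/2]$, let $U_s(y):=\frac{s^a}{1-s^a}U(ys^{-a})$, and let $U_0:=0$. Then $\Theta=\int\sum_{i\ge2}U_{s_i}\nus$. This is finite for every $y>0$, because $U_s(y)=O(s^{ak})$ for every $k$. A direct computation gives
\[
\cL U_s(y)=G(ys^{-a})+\frac{s^a}{1-s^a}\,\cL U(ys^{-a})\ge0 .
\]
Hence $\tilde g:=\int\sum_{i\ge2}\cL U_{s_i}\nus$ satisfies $\tilde g\ge\cH G$ everywhere, and $\tilde g\le(1+o(1))\cH G$ at infinity. Set $\chi:=\Theta/G$. Lemma \ref{lem:dynkin}, applied to each $U_s$, and Tonelli's theorem give
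\begin{equation}\label{eq:chi}
\cV[\tilde g]=\chi(r)-\chi(t).
\end{equation}
In particular $\chi$ is non-increasing.

For $y$ large, Lemma \ref{lem:G}(iii) gives $G(ys_i^{-a})\le2s_iG(2^ay)$ for all $i\ge2$. With $U=O(G)$ and Lemma \ref{lem:G}(iv), this yields
\begin{equation}\label{eq:small}
\Theta=O(\cH G),\qquad \cH G(y)=O\big(G(2^ay)\big),\qquad \chi(y)=O\big(e^{-cn(y)}\big).
\end{equation}

We now compare $g$ with $\tilde g$. Since $u\le KG$,
\begin{equation}\label{eq:gup}
g\le\cH u\le K\cH G\le K\tilde g\qquad\text{on }(0,\infty).
\end{equation}
For $y$ large, $u(ys_1^{-a})$ and $\Sigma:=\sum_{i\ge2}u(ys_i^{-a})$ are both at most $KG(y)$, uniformly in $\mathbf s$, again by Lemma \ref{lem:G}(iii). Also $1-\prod_{i\ge2}(1-u(ys_i^{-a}))\ge1-e^{-\Sigma}\ge\Sigma(1-\Sigma)$. Therefore, for $y$ large,
\begin{equation}\label{eq:quad}
0\le\cH u(y)-g(y)\le2KG(y)\,\cH u(y).
\end{equation}
As $u\sim KG$, we conclude that $g\ge(1-o(1))K\tilde g$ at infinity.

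\subsection{Conclusion}

Apply $\cV$ to the two bounds on $g$. By Lemma \ref{lem:last} and \eqref{eq:chi},
\begin{equation}\label{eq:sandwich}
(1-o(1))\,K\big(\chi(r)-\chi(t)\big)\le\frac{u(t)}{G(t)}-\frac{u(r)}{G(r)}\le K\big(\chi(r)-\chi(t)\big).
\end{equation}
The upper bound holds for all $0<r<t$, and the $o(1)$ tends to $0$ as $r\to\infty$, uniformly in $t$. Let $t\to\infty$ and multiply by $G(r)$. Together with \eqref{eq:small} and Lemma \ref{lem:G}(iv), this proves Theorem \ref{thm:comp}.

In particular $u(t)=KG(t)(1+O(e^{-cn(t)}))$, and $n(t)\ge B(t)$. Proposition \ref{prop:saddle} with $A=A_*$ and $p=\kappa$ now gives Theorem \ref{thm:main}, with $C=KC_{A_*}$. \qed

\section{Proofs of Theorem \ref{thm:frac} and Corollary \ref{cor:dens}}\label{sec:frac}

\noindent\textbf{Proof of Theorem \ref{thm:frac}.} Proposition \ref{prop:saddle} gives $v(t)\sim C_{\At}R_\kappa(t)\sim h(t)^\kappa\PP(\zt>t)$. Set $C':=C/C_{\At}$ and $w:=u-C'v$. Then $w=o(G)$ by Theorem \ref{thm:main}.

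We first show that $\cL v+\cH v=0$. The operator $\cL+\cH$ maps $y^{-z-\kappa}$ to $(z+\kappa)y^{-z-\kappa-1}-\phi(az)y^{-z-\kappa}$. For $\operatorname{Re}z\ge1$ we have $\int(|1-s_1^{az+1}|+\sum_{i\ge2}s_i)\nus=O(|z|)$. So this operator can be applied under the integral defining $v$, on a line far enough to the right. Using $\phi(az)\At(z)=z\At(z-1)$, we get
\[
(\cL+\cH)v(y)=\frac1{2\pi\ii}\int\Big(\At(z)\frac{\Gamma(z+\kappa+1)}{\Gamma(z+1)}y^{-z-\kappa-1}
-\At(z-1)\frac{\Gamma(z+\kappa)}{\Gamma(z)}y^{-z-\kappa}\Big)\dd z .
\]
Both terms equal $J_{\At,\kappa+1}(y)$, so the difference is zero.

Take $r$ large. Then $v>0$ on $[r,\infty)$, so $\cL v=-\cH v\le0$ there, and Lemma \ref{lem:dynkin} applies to $v$. With Lemma \ref{lem:last}, it gives
\[
\frac{w(t)}{G(t)}-\frac{w(r)}{G(r)}=\cV[g-C'\cH v]=\cV\big[\cH w-(\cH u-g)\big].
\]
Let $\omega(r):=\sup_{y\ge r}|w(y)|/G(y)$, which is finite. By \eqref{eq:gup} and \eqref{eq:quad}, the function in the last bracket is bounded in absolute value on $(r,\infty)$ by $(\omega(r)+2K^2G(r))\,\tilde g$. Letting $t\to\infty$ and using \eqref{eq:chi}, we obtain
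\[
\frac{|w(r)|}{G(r)}\le\big(\omega(r)+2K^2G(r)\big)\chi(r).
\]
The right-hand side is non-increasing in $r$, so it also bounds $\omega(r)$. Once $\chi(r)\le1/2$, this gives $\omega(r)\le4K^2\Theta(r)$. Hence $w(r)=O(G(r)G(2^ar))$ by \eqref{eq:small}, and we conclude because $G\le u$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:dens}.} Let $\rho:=u/G$. By \eqref{eq:sandwich} and the definition of $\Theta$, for $0<r<t$,
\[
0\le\rho(t)-\rho(r)\le K\,\frac{\Theta(r)-\Theta(t)}{G(r)}\le\frac{K}{(1-2^{-a})G(r)}\int_r^t\cH G(y)\,\dd y .
\]
The function $\cH G$ is non-increasing, and it is finite by Markov's inequality. So $\rho$ is locally Lipschitz, and by \eqref{eq:small} a version of $\rho'$ tends to $0$. Since $h$ is bounded away from $0$, \eqref{eq:hazard} gives $-u'=-\rho G'-\rho'G\sim hu$. \qed

\section{Proof of Theorem \ref{thm:yaglom}}\label{sec:yaglom}

We keep the notation of Section \ref{sec:passage}. The idea is that the conditioned state at time $t$ is, with high probability, an almost deterministic multiple of the conditioned state at an earlier large time $r$.

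\medskip
$\bullet$ \emph{Coupling two times.} Let $\mathcal E$ be the event that some atom is fertile. By the compensation formula, \eqref{eq:gup} and \eqref{eq:chi},
\[
\PP(\mathcal E)\le G(t)\,\cV[\cH u]\le KG(t)\chi(r).
\]
Outside $\mathcal E$, $F(t)$ equals $\tilde F:=\mathbf 1_{\{\tau<\infty\}}e^{-\kappa\xi_\tau}F^{[\tau]}(r)$. Since $\PP(F(t)\ne0)\ge G(t)$, the laws of $F(t)$ and $\tilde F$, each conditioned to be non-zero, are within $2K\chi(r)$ in total variation.

Let $\mathbf Z^{t}$ have the law of $h(t)^\kappa F(t)$ given $\zeta>t$. Let $W$ be independent of $\mathbf Z^r$, with the law of $e^{-\xi_\tau}h(t)/h(r)$ given $\tau<\infty$. We have shown that
\begin{equation}\label{eq:TV}
d_{\mathrm{TV}}\big(\mathbf Z^t,\ W^\kappa\mathbf Z^r\big)\le2K\chi(r).
\end{equation}
By \eqref{eq:over}, $\E[W^p]=e_p(t)/e_p(r)$, where $e_p(t):=h(t)^p\,\E[((\zeta_*-t)^+)^p]/G(t)$. By Lemma \ref{lem:G}(ii), $e_p(t)\to\Gamma(p+1)$. Taking $p=1$ and $p=2$, we find
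\begin{equation}\label{eq:W}
\lim_{r\to\infty}\ \sup_{t>r}\ \E\big[(W-1)^2\big]=0 .
\end{equation}

$\bullet$ \emph{Proof of} (i) \emph{and} (iv). Equip $\ell_1^\downarrow\setminus\{0\}$ with the metric
\[
d(\mathbf x,\mathbf y):=\Big|\log\frac{\|\mathbf x\|}{\|\mathbf y\|}\Big|+\Big\|\frac{\mathbf x}{\|\mathbf x\|}-\frac{\mathbf y}{\|\mathbf y\|}\Big\| .
\]
It is complete and separable, it induces the $\ell_1$ topology, and $d(W^\kappa\mathbf Z^r,\mathbf Z^r)=\kappa|\log W|$. By \eqref{eq:TV} and \eqref{eq:W}, the laws of $\mathbf Z^t$ are Cauchy for the associated Prokhorov metric as $t\to\infty$. They therefore converge, which proves (i).

Normalizing by the total mass removes $W$ and $h$ from \eqref{eq:TV}. So the conditional laws of $F(t)/\|F(t)\|$ at two times $r<t$ are within $2K\chi(r)$ in total variation. They converge in total variation, and (i) identifies the limit. Letting $t\to\infty$ and using \eqref{eq:small} gives (iv).

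\medskip
$\bullet$ \emph{Proof of} (iii). By the Markov property, $(\zeta-t)^+\ge F_1(t)^a\zeta'$, where $\zeta'$ is a copy of $\zeta$ independent of $F(t)$. Since $u\le KG$, for every $p>0$,
\[
m_p\,\E[F_1(t)^{ap}]\le\E\big[((\zeta-t)^+)^p\big]\le K\,\E\big[((\zeta_*-t)^+)^p\big]=O\big(h(t)^{-p}u(t)\big).
\]
So all moments of the first coordinate of $\mathbf Z^t$ are bounded as $t\to\infty$. By (i) and uniform integrability, they converge to those of $Z_1$.

\medskip
$\bullet$ \emph{Proof of} (ii). The coordinates of $F$ are continuous in probability. So is $\|F\|$ on $(0,\infty)$, since it is non-increasing and its mean $\PP(\zt>t)$ is continuous. By Scheff\'e's lemma, $F$ is continuous in probability in $\ell_1$ on $(0,\infty)$. Decreasing rearrangement is a contraction of $\ell_1$, so for $x>0$
\[
\big\|F^{\mathbf y}(x)-F^{\mathbf y'}(x)\big\|\le\|\mathbf y-\mathbf y'\|+\sum_{i:\,y_i>0}y_i\,\big\|F^{(i)}(y_i^{-a}x)-F^{(i)}((y_i')^{-a}x)\big\| .
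\]
Hence $T_xf(\mathbf y):=\E f(F^{\mathbf y}(x))$ is continuous on $\ell_1^\downarrow$ for every bounded continuous $f$.

Take such an $f$ with $f(0)=0$, and let $t':=t+x/h(t)$. The Markov property at time $t$ and self-similarity give
\[
\E\big[T_xf(\mathbf Z^t)\big]=\frac{u(t')}{u(t)}\,\E\Big[f\Big(\big(h(t)/h(t')\big)^\kappa\,\mathbf Z^{t'}\Big)\Big].
\]
Let $t\to\infty$. By (i), Lemma \ref{lem:G}(i) and $u\sim KG$, we obtain $\E[T_xf(\mathbf Z)]=e^{-x}\E[f(\mathbf Z)]$, which is (ii). \qed

\section{Examples and applications}\label{sec:ex}

\noindent\textbf{Ex.1. The Brownian tree.} Here $a=1/2$ and $\phi(x)=2\Gamma(x+1/2)/\Gamma(x)$, so that $\PP(\zt>t)=e^{-t^2}$ by \eqref{eq:rec}. The second derivative of this tail is $v(t)=(4t^2-2)e^{-t^2}$. In this normalization Kennedy's formula \cite{K} reads
\[
\PP(\zeta>t)=\sum_{k\ge1}(4k^2t^2-2)e^{-k^2t^2}.
\]
So Theorem \ref{thm:frac} recovers the whole first term of the series, and $C'=1$.

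\medskip
\noindent\textbf{Ex.2. Uniform binary splitting.} Here $\phi(x)=x/(x+2)$, and $\zt$ has the Gamma law with shape $1+2\kappa$. For $\alpha=-1$, Theorem \ref{thm:frac} gives
\[
\PP(\zeta>t)=\tfrac12C'\,t^2e^{-t}+O\big(t^4e^{-3t}\big).
\]

\noindent\textbf{Ex.3. Exponents of power type, and Ford's trees.} Let $\gamma\in[0,1)$. Assume that $\log\phi(x)$ has the asymptotic series
\[
\log c_0+\gamma\log x-\sum_{k\ge1}c_kx^{-k},
\]
and that this series can be differentiated term by term, as is the case for ratios of Gamma functions. Let $T:=(c_0a^\gamma t)^{1/(1-\gamma)}$. Then $n/T$, $B/T$, $\beta$ and the $\lambda_j$ have asymptotic series in $1/T$, and $\int_{t_0}^th=\int_1^nz\Lambda'(z)\dd z$. Theorem \ref{thm:main} becomes, for some $C''>0$ and all $N\ge1$,
\[
\PP(\zeta>t)=C''\,T^{\gamma(\kappa-\frac12)+\kappa c_1}\,e^{-(1-\gamma)T}\Big(1+\sum_{k=1}^{N-1}d_kT^{-k}+O(T^{-N})\Big),
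\]
where the $d_k$ are constants and
\[
d_1=\frac1{1-\gamma}\Big(\frac{\gamma(2-\gamma)}{24}-\frac{\gamma(\kappa-1)^2}2-\kappa(\kappa-1)c_1-\frac{\kappa^2c_1^2}2\Big)-\kappa^2c_2 .
\]
This covers the stable trees, for which a complete expansion is due to Duquesne and Wang \cite{DW}. It also covers the scaling limit of Ford's trees with parameter $a\in(0,1)$. For this model, the integral given in \cite[Section 7]{H21} evaluates to
\[
\phi(x)=x(x+1)\,\frac{\Gamma(x+1-a)}{\Gamma(x+3-2a)} .
\]
Thus $\gamma=a$, $c_0=1$, $c_1=\frac12(3a^2-9a+4)$ and $c_2=\frac12-\frac1{12}(1-a)(14a^2-43a+30)$.

\medskip
\noindent\textbf{Ex.4. A doubly exponential tail.} The function $(x-1)/\log x=\int_0^1x^\gamma\dd\gamma$ is a Laplace exponent. Let $\nu$ be any dislocation measure whose image under $\mathbf s\mapsto-\log s_1$ is the corresponding L\'evy measure. Then $\phi(z)=z/\log(1+z)+O(2^{-\operatorname{Re}z})$, and \eqref{H} fails. Here $\psi(t)$ and $\psi'(t)$ equal $e^t-1$ and $e^t$, up to doubly exponentially small errors. Theorem \ref{thm:main} gives
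\[
\PP(\zeta>t)\ \propto\ t\,\exp\Big(\Big(1-\frac a2\Big)t-\int_1^t\frac{e^{ar}}{ar}\,\dd r\Big).
\]

\end{document}
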